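# How large can a polynomial be between equally spaced points?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B_{n,N}$ be the largest uniform norm on $[0,N]$ of a polynomial of degree $n$ bounded by $1$ at $0,1,\dots,N$. We determine $B_{n,N}$ up to a factor $1+o(1)$ in the whole range in which it tends to infinity. The constant involves a Wallis product taken along a Beatty sequence. We also find the exact constant in Cartwright's theorem for every exponential type, and show that it gives the limit in Rakhmanov's interior estimate.

## 1. Introduction

Let $\mathcal P_n$ be the polynomials of degree at most $n$. For $n\le N$, let $\mathcal U$ be the set of real $f\in\mathcal P_n$ with $|f(k)|\le1$ for $k=0,\dots,N$. Put
$$K_{n,N}(x)=\max_{f\in\mathcal U}|f(x)|,\qquad B_{n,N}=\max_{0\le x\le N}K_{n,N}(x).$$
These quantities govern the stability of approximation from equally spaced data [1, 13]. Their least-squares analogues are expressed through the discrete Chebyshev polynomials, whose uniform asymptotics were found by Pan and Wong [12]. The uniform-norm problem has no such explicit solution. Write
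$$b=\frac nN,\quad r=\sqrt{1-b^2},\quad \nu=\frac{n^2}N,\quad h(b)=\frac{(1+b)\log(1+b)+(1-b)\log(1-b)}2 .$$

### Previous results

* Coppersmith and Rivlin [6], following Schönhage [16] and Ehlich and Zeller [8], proved $e^{c_1\nu}\le B_{n,N}\le e^{c_2\nu}$ for large $\nu$.
* Kuijlaars [11] proved $B_{n,N}=e^{Nh(b)+o(N)}$ when $n/N$ tends to a limit in $(0,1)$.
* For $n=N$, the asymptotic formula $B_{N,N}\sim 2^{N+1}/(eN\log N)$ is due to Turetskii and Schönhage; see [16, 19].
* Rakhmanov [14] determined the order of $K_{n,N}(N(1+y)/2)$ for $|y|<r$. Up to the normalization of the grid, his bound is $C\log\frac2{1-\theta}$, where $\theta=\frac2\pi\arcsin\big(b/\sqrt{1-y^2}\big)$.

The corresponding problem on the whole line is older. For $0<\theta<1$ and real $x$, let $C_\theta(x)$ be the supremum of $|f(x)|$ over entire $f$ of exponential type at most $\pi\theta$ with $|f|\le1$ on $\mathbb Z$. Cartwright's theorem [5], [3, Ch. 10] says that $\sup_xC_\theta(x)<\infty$. Estimates are in [2, 4], and estimates for polynomials sampled at roots of unity are in [7, 15, 17]. To my knowledge, the exact constant was known only for $\theta=1/q$ and $\theta=1-1/q$.

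### New results

For $0<\theta\le1$ define
$$A(\theta)=\prod_{j=1}^\infty\Big(1-\frac1{(2\lfloor j/\theta\rfloor+1)^2}\Big)^{-1}.$$
This increasing function jumps at every rational in $(0,1)$ and is continuous elsewhere. Wallis's product gives $A(1)=4/\pi$. Beatty's theorem then gives $A(\theta)A(1-\theta)=4/\pi$ for irrational $\theta$. For $0\le r\le1$ put
$$\theta_r(\varphi)=1-\frac2\pi\arctan\frac{r\sin\varphi}{1-r\cos\varphi},\qquad G(r)=\exp\Big(\frac1\pi\int_0^\pi\log A(\theta_r(\varphi))\,d\varphi\Big).$$
By dominated convergence, $G$ is continuous. Since $\theta_0=1$ and $\theta_1(\varphi)=\varphi/\pi$, we have $G(0)=4/\pi$ and $G(1)=2/\sqrt\pi$.

**Theorem 1.** (a) *If $n^2/N\to\infty$ and $N-n\to\infty$, then*
$$B_{n,N}\sim\sqrt{\frac\pi2}\;\frac{r\,G(r)\,e^{Nh(b)-1}}{\sqrt\nu\,\log\nu}.$$
(b) *If $d=N-n$ is fixed, then*
$$B_{n,N}\sim\frac{\kappa_d\,2^{N+1}}{e\,N^{1+d/2}\log N},$$
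*where $\kappa_d$ is the minimum of $\mathbb E|R(Z)|$ over monic $R$ of degree $d$, and $Z$ is standard normal.*

For example, $B_{n,N}\sim\sqrt2\,e^{\nu/2-1}/(\sqrt\nu\log\nu)$ when $N^{1/2}\ll n\ll N^{3/4}$. No rate of convergence is claimed.

**Theorem 2.** *Let $1\le p<q$ be coprime and $\Omega(x)=\prod_{j=0}^{p-1}\sin\frac\pi q\big(x-\lceil jq/p\rceil\big)$. Then*
$$C_{p/q}(x)=\frac{\sum_{k=0}^{q-1}|\Omega(x+k)|}{\sum_{k=0}^{q-1}|\Omega(k)|}.$$
*The function $\theta\mapsto C_\theta(x)$ is continuous, so this determines it for all $\theta$. The best constant in Cartwright's theorem is $C_\theta(1/2)$. For all $1\le n<N$, the best constant in*
$$\max_{|z|=1}|P(z)|\le C\max_{z^N=1}|P(z)|,\qquad P\in\mathcal P_n,$$
*is $C_{n/N}(1/2)$.*

For example, $C_{2/5}(1/2)=3-4/\sqrt5$.

**Theorem 3.** *Let $n/N\to b\in(0,1)$, and let $k_N$ be integers with $k_N/N\to(1+y)/2$, where $y^2<1-b^2$. Then for $0\le x\le1$,*
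$$K_{n,N}(k_N+x)\to C_\theta(x),\qquad\theta=\frac2\pi\arcsin\frac b{\sqrt{1-y^2}}.$$

Section 2 solves the problem on $\mathbb Z$ and identifies the best waveform at each frequency. Section 3 shows that the discrete Chebyshev polynomial is a wave of slowly varying frequency, in the full range of Theorem 1(a). Sections 4 and 5 replace its cosine shape by the best waveform and optimize the amplitude by the classical outer-function method of Bernstein and Szegő. Sections 6 and 7 prove Theorems 1 and 3.

## 2. The problem on the integers

Let $\mathcal S_\theta$ be the real Schwartz functions whose spectrum is a compact subset of $(-\pi\theta,\pi\theta)$.

**Lemma 4.** *The supremum defining $C_\theta(x)$ may be restricted to $\mathcal S_\theta$, and it is continuous in $\theta$. There is a real sequence $c$ with $\|c\|_1=C_\theta(x)$ such that $f(x)=\sum c_kf(k)$ for every $f$ of type at most $\pi\theta$ that is bounded on $\mathbb R$.*

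*Proof.* Let $C'\le C_\theta(x)$ be the restricted supremum. The Hahn–Banach theorem in $c_0(\mathbb Z)$ gives $c$ with $\|c\|_1=C'$ representing $f(x)$ on $\mathcal S_\theta$. Take $\psi\in\mathcal S_\theta$ with $\psi(0)=1$. Apply the representation to $f((1-\varepsilon)t)\psi(\varepsilon t)$ and let $\varepsilon\to0$. This extends it to all bounded $f$ of type at most $\pi\theta$, so $C'=C_\theta(x)$.

Left continuity follows, because $\mathcal S_\theta=\bigcup_{\theta'<\theta}\mathcal S_{\theta'}$. Right continuity follows by normal families from Cartwright's theorem and the bound $|f(z)|\le e^{\pi\theta|\operatorname{Im}z|}\sup_{\mathbb R}|f|$. ∎

### Proof of Theorem 2

Let $\mathcal T$ be the span of $e^{i\pi jx/q}$ with $|j|\le p$ and $j\equiv p\pmod 2$. For integers $j,s$ put
$$z_{j,s}=\Big\lceil\frac{s+jq}p\Big\rceil,\qquad \Omega_s(x)=(-1)^{p+1}\prod_{j=0}^{p-1}2\sin\frac{\pi(x-z_{j,s})}q\in\mathcal T .$$
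The zeros $z_{j,s}$ of $\Omega_s$ are simple. They are the integers $k$ with $pk-s\in\{0,\dots,p-1\}$ modulo $q$. The sign of $\Omega_s$ on $(z_{j,s},z_{j+1,s})$ is $(-1)^j$, and
$$\Omega_{s+p}(x)=\Omega_s(x-1),\qquad\Omega_{s+q}=-\Omega_s .$$
Hence $\Omega_s(k)=v(pk-s)$, where $v(t)=\Omega_{-t}(0)$. We have $v(t+q)=-v(t)$, $v(t)=0$ for $0\le t<p$, and $v(t)>0$ for $p\le t<q$. Define
$$\sigma=\sum_{t=0}^{q-1}|v(t)|,\qquad F=\frac1\sigma\sum_{s=1-q}^0\Omega_s,\qquad g(t)=\frac1\sigma\sum_{j=0}^{q-1}v(t+j).$$
Then $F(k)=g(pk)$, $|g|\le1$, $g(t+q)=-g(t)$, and $g(t)=1$ for $0\le t\le p$. Writing $z_j=z_{j,0}$, we get
$$|F|\le1\text{ on }\mathbb Z,\qquad F(z_j)=(-1)^j,\qquad F(1)=1 .$$

Let $0<x<1$ and $E(z)=(z-1)\Omega_0(z)$. Note that $z_0=0$ and $z_1\ge2$. Let $f$ be bounded on $\mathbb R$ and of type at most $\pi p/q$. Integrate $f(z)/((z-x)E(z))$ over large squares whose vertical sides cross $\mathbb R$ at half-integers. This gives
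$$f(x)=\sum_{E(z)=0}f(z)\frac{E(x)}{E'(z)(x-z)}.$$
The coefficients are $O(z^{-2})$. They are positive at $z=0$ and $z=1$, and they alternate in sign away from these points. So the coefficient at $z$ has sign $F(z)$, and therefore $C_{p/q}(x)=F(x)$.

Each $\Omega_s$ with $1-q\le s\le0$ is positive on $(0,1)$. Their absolute values are the $q$ integer translates of $|\Omega_0|$. This proves the formula on $(0,1)$, and hence everywhere by periodicity.

A nonzero element of $\mathcal T$ has at most $p$ zeros modulo $q$, and $F$ has $p$ sign changes. Thus $F'$ has exactly one zero between consecutive zeros of $F$. On $[0,1]$ we have $F=C_{p/q}\ge1$, $F(0)=1$ and $F(x)=F(1-x)$. So the maximum is at $1/2$. By Lemma 4 this holds for every $\theta$.

Finally, let $n/N=p/q$. If $P\in\mathcal P_n$, then $e^{-i\pi nx/N}P(e^{2\pi ix/N})$ has type at most $\pi p/q$. The function $F$ is of this form, which proves the last assertion. ∎

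### The optimal waveforms

**Lemma 5.** *Let $\theta\in(0,1)$ be irrational and $\varepsilon>0$. There are real trigonometric polynomials, containing only odd harmonics,*
$$g(t)=\alpha\cos t+\sum_{l\ne\pm1}g_le^{ilt},\qquad w(t)=2\cos t+\sum_{l\ne\pm1}w_le^{ilt},$$
*with the following properties:*

* *$|g|\le1$, $\alpha\ge A(\theta)-\varepsilon$, and $g_l=0$ unless $\cos l\pi\theta>\cos\pi\theta$;*
* *the mean of $|w|$ is at most $A(\theta)+\varepsilon$, and $w_l=0$ unless $\cos l\pi\theta<\cos\pi\theta$.*

*Proof.* **Rational frequencies.** Keep the notation above. For $t\in\mathbb Z$ put $w(t)=2\pi/\Omega_{-t}'(0)$ if $v(t)=0$, and $w(t)=0$ otherwise. Regard $g$ and $w$ as functions on $\mathbb Z/2q\mathbb Z$. Their even Fourier coefficients vanish. For odd $l$,
$$\hat g(l)=\frac1q\sum_{k=0}^{q-1}F(k)e^{-i\pi lpk/q},\qquad\hat w(l)=\frac{2\pi}q\sum_{j=0}^{p-1}\frac{e^{-i\pi lpz_j/q}}{\Omega_0'(z_j)}.$$

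The sum $\sum_{j=0}^{p-1}z_{j,s}$ increases by $1$ when $s$ does. So the coefficient of $e^{i\pi px/q}$ in $\Omega_s$ is $e^{-i\pi s/q}$ times a fixed unimodular number. It follows that $|\hat g(1)|=1/(\sigma\sin\frac\pi{2q})$. Since $F\in\mathcal T$, we also have $\hat g(l)=0$ if $\cos(l\pi p/q)<\cos(\pi p/q)$.

For $f\in\mathcal T$, the residue theorem on a period strip gives
$$\frac{2\pi}q\sum_{j=0}^{p-1}\frac{f(z_j)}{\Omega_0'(z_j)}=i\Big(\frac f{\Omega_0}(+i\infty)-\frac f{\Omega_0}(-i\infty)\Big).$$
Taking exponentials for $f$ shows that $|\hat w(1)|=1$, and that $\hat w(l)=0$ if $\cos(l\pi p/q)>\cos(\pi p/q)$. Taking $f=F$ shows that the mean of $|w|$ is
$$\alpha_{p,q}:=\frac2\sigma\cot\frac\pi{2q}=2|\hat g(1)|\cos\frac\pi{2q}.$$

**A product formula.** Choose $p',q'$ with $pp'=1+qq'$. Put $\beta=\pi p'/q$ and $[j]=2\sin j\beta$. Modulo $q$, the zeros of $\Omega_0$ are $0,p',\dots,(p-1)p'$. Therefore
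$$\alpha_{p,q}=\frac{2\pi}q\sum_{j=0}^{p-1}\frac1{|\Omega_0'(z_j)|}=\frac{\sum_{t=0}^{p-1}|B_t|}{|[1]\cdots[p-1]|},\qquad B_t=\prod_{j=1}^t\frac{[p-j]}{[j]}.$$
With $\zeta=(-1)^{q'+1}$ we have $[p-j]=2\zeta\sin(j\beta-\pi/q)$. For $1\le j<p$ we have $jp'\not\equiv0,1\pmod q$, so $|B_t|=\zeta^tB_t$. The Gauss binomial theorem says
$$\sum_t\zeta^tB_t=\prod_{j=1}^{p-1}\big(1+\zeta e^{i\beta(p-2j)}\big).$$
Since $\zeta e^{i\beta p}=-e^{i\pi/q}$, we obtain
$$\alpha_{p,q}=\prod_{j=1}^{p-1}\frac{\sin(\pi(z_j-\frac12)/q)}{\sin(\pi z_j/q)}.$$
The symmetry $z_{p-j}=q+1-z_j$ now gives
$$\alpha_{p,q}^2=\prod_{j=1}^{p-1}\Big(1+\frac{\sin^2(\pi/2q)}{\sin(\pi z_j/q)\sin(\pi(z_j-1)/q)}\Big).$$

**The limit.** Factors $j$ and $p-j$ are equal, and are $1+O(j^{-2})$ for $j\le p/2$. As $p/q\to\theta$, we have $z_j-1\to\lfloor j/\theta\rfloor$ for each $j$. Hence $\alpha_{p,q}\to A(\theta)$.

Place the masses $g(t)/2q$, respectively $w(t)/2q$, at the points $\pi t/q$ of the circle, and take weak limits along a subsequence. The first limit has density bounded by $1$ with respect to $dt/2\pi$, and its first coefficient has modulus $A(\theta)/2$. The second has total variation at most $A(\theta)$, and its first coefficient has modulus $1$. The vanishing conditions pass to the limit, because $\cos l\pi\theta\ne\cos\pi\theta$ for $l\neq\pm1$. Rotate both limits to make the first coefficients positive, take Fejér means, and renormalize $w$. ∎

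## 3. The discrete Chebyshev polynomial seen from an endpoint

Fix a sequence $(n,N)$ as in Theorem 1(a). Put $M=N+1$ and $\lambda=n(n+1)$, and from now on use
$$b=\sqrt\lambda/M,\qquad r=\sqrt{1-b^2},\qquad\nu=\lambda/M,\qquad H=r^2\nu .$$
This changes $b,r,\nu$ by factors $1+o(1)$. The hypotheses say that $H\to\infty$. In particular, $1/r\le\sqrt\nu\le r\nu$ eventually. It suffices to argue along subsequences, so we assume $r\to r_*\in[0,1]$. Constants $c,C>0$ may depend on the sequence and on fixed auxiliary parameters.

### 3.1 Identities

Let $u=u^{(N)}$ be the orthonormal polynomial of degree $n$ on $\{0,\dots,N\}$ with $u(0)>0$. Put $a_x=x(M-x)$ and
$$Lf(x)=-a_{x+1}\big(f(x+1)-f(x)\big)+a_x\big(f(x)-f(x-1)\big).$$
We use the following standard facts [18, §2.8], [10, §9.5]. The operator $L$ is symmetric on $\ell^2\{0,\dots,N\}$, with eigenvalue $j(j+1)$ on the orthogonal polynomial of degree $j$. Also $u(N-x)=(-1)^nu(x)$. With $\nabla$ the forward difference,
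$$u(x)=\frac{u(0)}{\binom Nn}\nabla^n\Big[\binom xn\binom{N+n-x}n\Big],\qquad u(0)^2=\frac{(2n+1)\,N!^2}{(N-n)!\,(N+n+1)!}.\tag{1}$$
The hypergeometric representation and the Chu–Vandermonde sum give $u(0)u(-1)=(2n+1)/M$.

With $s_N^2=N(N+1)-\lambda$,
$$\begin{aligned}s_{N+1}u^{(N+1)}(x+1)&=(x+1)u(x)+(N-x)u(x+1),\\ s_Nu^{(N-1)}(x-1)&=xu(x)+(M-x)u(x-1).\end{aligned}\tag{2}$$
Indeed, the maps $f\mapsto xf(x-1)+(M-x)f(x)$ and $f\mapsto(x+1)f(x+1)+(M-x)f(x)$ are adjoint between consecutive grids. They preserve degrees, and in degree $n$ they multiply leading coefficients by $M-n$ and $M+n+1$. Combining (2) with $Lu=\lambda u$ gives
$$(x+1)s_{N+1}u^{(N+1)}(x+1)+xs_Nu^{(N-1)}(x-1)=\big(M(2x+1)-\lambda\big)u(x).\tag{3}$$

Let $Q(x)=\sum_{k=0}^Nu(k)/(k-x)$. By orthogonality,
$$\sum_{k=0}^N\frac{f(k)u(k)}{k-x}=f(x)Q(x)\qquad(f\in\mathcal P_n).\tag{4}$$
The next lemma is a counterpart, for $Q$, of the fixed-$x$ formula in [12].

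**Lemma 6.** *Uniformly for $-1\le x<1$, $x\ne0$,*
$$Q(x)=u(0)\,\Gamma(-x)\,\nu^x\,\big(1+O(1/\nu)\big).$$

*Proof.* Insert (1) and sum by parts $n$ times:
$$\frac{\binom NnQ(x)}{u(0)}=\sum_{j=0}^{N-n}d_j\frac{\Gamma(j-x)}{j!},\qquad d_j=\binom{N-j}n\frac{\Gamma(n+j+1)}{\Gamma(n+j+1-x)}.$$
One more summation by parts turns the right side into $\Gamma(-x)\sum_j(d_j-d_{j+1})\binom{j-x}j$. Since $d_{j+1}/d_j=(1-\frac n{N-j})(1+O(1/n))$,
$$d_j-d_{j+1}=\binom{N-1-j}{n-1}(n+j)^x\big(1+O(1/\nu)\big).$$
By Vandermonde's identity, the positive weights $\binom{N-1-j}{n-1}\binom{j-x}j$ have sum
$$\binom{N-x}{N-n}=\binom Nn\Big(\frac nN\Big)^x\big(1+O(1/n)\big).$$
The mean of $j$ under these weights is $(1-x)(N-n)/(n+1-x)=O(N/n)$. Now use $|(1+j/n)^x-1|\le j/n$. ∎

### 3.2 Normalization

Let $\mu$ give mass $1/(2r(k+1))$ to each $k\in\{0,\dots,N\}$, and write $\langle f,g\rangle=\int fg\,d\mu$. For $j\ge0$ define the polynomials
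$$U_j(x)=(r\sqrt\lambda)^{1/2}u^{(N+j)}(x+j),\qquad U=U_0 .$$
For $j<0$ define $U_j$ on the grid only. It is the same expression multiplied by $(k+1)/(k+j+1)$ for $k\ge-j$, and it is $0$ for $k<-j$.

By (4) and Lemma 6, $\langle U,U\rangle=\frac12\sqrt\lambda\,u(-1)Q(-1)\to1$. Hence
$$f(-1)=W\langle f,U\rangle\quad(f\in\mathcal P_n),\qquad W:=\langle1,U\rangle^{-1}\sim U(-1),\tag{5}$$
where
$$U(-1)^2=\frac{r\sqrt\lambda\,(2n+1)}M\prod_{j=1}^n\frac{M+j}{M-j}\ge r\nu e^\nu.\tag{6}$$
Applying (5) and (6) to a shorter grid gives, for fixed $j\ge1$,
$$\langle f,U_{-j}\rangle=o(1)\,f(j-1)\qquad\text{uniformly in }f\in\mathcal P_n.\tag{7}$$

Put
$$X_k=\frac1r\Big(1-\frac\nu{2(k+1)}\Big),\qquad\Delta_k=a_k-\frac\lambda4 .$$
Then $X_k$ increases with $k$, and
$$\Delta_{k+1}=\frac{r^2\lambda(1-X_k^2)}{4(1-rX_k)^2}.\tag{8}$$
On $\{|X|\le2\}$ we have $k+1\ge\nu/6$ and
$$(1-rX_k)\,\mu(\{k\})\sim\tfrac12(X_k-X_{k-1}).\tag{9}$$

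Using $LU=\lambda U$, define
$$y_k=a_{k+1}\big(U(k+1)-U(k)\big)+\tfrac\lambda2U(k)=a_k\big(U(k)-U(k-1)\big)-\tfrac\lambda2U(k),$$
and $V(k)=y_k/((k+1)rM)$. Then $|y_{N-k}|=|y_k|$ and
$$\begin{aligned}a_kU(k)&=(a_k-\tfrac\lambda2)U(k-1)+y_{k-1},\\ a_ky_k&=(a_k-\tfrac\lambda2)y_{k-1}-\lambda\Delta_kU(k-1).\end{aligned}\tag{10}$$
This system has a discrete Sonin function:
$$S_k:=\lambda\sum_{j<k}(N-2j)U(j)^2=y_k^2+\lambda\Delta_kU(k)^2=y_{k-1}^2+\lambda\Delta_kU(k-1)^2.\tag{11}$$
To verify (11), note that (10) makes the last two expressions equal, that $\Delta_{k+1}-\Delta_k=N-2k$, and that $y_0=-\lambda U(0)/2$. Thus $S_k=S_{M-k}\ge0$, and $S_k$ increases for $k\le M/2$.

### 3.3 Estimates

Put $x_1=\nu/(4(1+r))$.

**Lemma 7 (tails).** *Fix $\delta>0$ and $j\in\mathbb Z$. On $\{|X|\ge1+\delta\}$, $U_j\to0$ uniformly and in $L^1(\mu)$. Also $U_j(-1)\to0$ if $j\ge1$, and $U(k)=O(e^{-cr\nu})$ for $0\le k\le x_1+1$.*

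*Proof.* Suppose $X_k<-1$. Induction in (10) shows that $U(k)$ and $y_k$ have opposite signs, that $|y_{k+1}|\ge|y_k|$, and that $|U(k+1)|\ge|U(k)|+|y_k|/a_{k+1}$. Since $S_{k+1}\ge0$ and $a_{k+1}<\lambda/4$,
$$|U(k+1)|\ge\big(1+4\sqrt{|\Delta_{k+1}|/\lambda}\,\big)|U(k)|.$$
By (8), the factor is at least $1+cr$ when $X_k\le-1-\delta/2$.

Each half of the range $-1-\delta\le X\le-1-\delta/2$ contains $\asymp r\nu$ points and has $\mu$-mass $\asymp1$. Since $|U|$ increases and $\langle U,U\rangle\to1$, $U$ is bounded at the midpoint of this range. If $k(\delta)\asymp\nu$ is the last index with $X\le-1-\delta$, it follows that
$$|U(k)|\le Ce^{-cH}e^{-cr(k(\delta)-k)}\qquad(k\le k(\delta)).$$
Splitting the sum at $k(\delta)/2$ bounds the $L^1(\mu)$ norm by $O(H^{-1}+r^{-1}e^{-cr\nu}\log\nu)=o(1)$. Since $k(1)+2\ge\nu/(2+4r)\ge4x_1/3$, the last assertion also follows.

If $X_k\ge1+\delta$, then (8) and $\Delta_{N-k}=\Delta_{k+1}$ give $X_{N-k}\le-1-\delta/2$ for large $N$. Moreover $|U(k)|=|U(N-k)|$, and $k$ has smaller mass than $N-k$. This settles $j=0$.

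For other $j$, apply this result to the grid of size $N+j$. Its variable $X$ at $k+j$ is increasing, and equals $X_k+o(1)$ when $X_k$ is bounded. ∎

When $|X_k|<1$, write $X_k=\cos\varphi_k$ with $0<\varphi_k<\pi$, and set
$$Z_k=U(k)-\frac{iV(k)}{\sin\varphi_k},\qquad t_k=\arg Z_k,\qquad\xi_k=\pi\theta_r(\varphi_k).$$
By (8), $\cos\xi_k=1-\lambda/(2a_{k+1})$. "In the bulk" will mean uniformly for $\varphi_k$ in any fixed compact subset of $(0,\pi)$. Put
$$\ell=\frac{H^{1/3}}r,\qquad\rho(\varphi)^2=\frac{4(1-r_*\cos\varphi)}{\pi\sin\varphi}.$$
Define polynomials by $T_j(\cos\varphi)=\cos j\varphi$ and $\widetilde T_j(\cos\varphi)=\sin j\varphi/\sin\varphi$.

**Lemma 8 (bulk).** (a) *For fixed $j\in\mathbb Z$, on $\{|X|\le2\}$,*
$$U_j=T_j(X)U+\widetilde T_j(X)V+O\big(H^{-1}(1-rX)(|U|+|V|)\big).$$
(b) *In the bulk, $|Z_k|=\rho(\varphi_k)+o(1)$. For $k-k_0=O(\ell)$ we have $t_k=t_{k_0}+(k-k_0)\xi_{k_0}+o(1)$ modulo $2\pi$.*

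(c) *For continuous, compactly supported $\Phi$ on $(0,\pi)\times\mathbb R/2\pi\mathbb Z$,*
$$\int\Phi(\varphi_k,t_k)\,d\mu\to\int_0^\pi\!\!\int_0^{2\pi}\Phi(\varphi,t)\,\frac{dt}{2\pi}\,\frac{2\,d\varphi}{\pi\rho(\varphi)^2}.$$

*Proof.* Note that $1/(r^2M)\le1/(r^2(k+1))=2(1-rX_k)/H$. Formula (2) gives
$$U_1=\frac{rM}{s_{N+1}}(XU+V),\qquad\text{and}\qquad s_{N+j}=rM\big(1+O(1/(r^2M))\big).$$
Apply (3) at $(x,N)=(k+j,N+j)$ and divide by $(k+1)rM$. The result is $U_{j+1}+U_{j-1}=2XU_j$, with an error $O((1-rX)/H)$ in each coefficient. Induction gives (a).

The formula for $U_1$ shows that $\int_{|X|\le2}V^2d\mu=O(1)$. By (5), (7) and Lemma 7, $\langle U_j,U\rangle\to0$ for $j\ne0$. Apply (a) to $(U_j+U_{-j})/2$, multiply by $U$ and integrate. This gives $\int_{|X|\le2}T_j(X)U^2d\mu\to0$ for $j\ge1$. Hence
$$\text{the distribution of $X$ under $U^2d\mu$ tends to the arcsine law on $[-1,1]$.}\tag{12}$$

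Since $Z_k=U(k)-iy_k/\sqrt{\lambda\Delta_{k+1}}$, system (10) says
$$e^{i\xi_k}Z_k=U(k+1)-iy_{k+1}/\sqrt{\lambda\Delta_{k+1}}.$$
In the bulk, $|\varphi_{k+1}-\varphi_k|\asymp1/(r\nu)$ and $\xi_{k+1}-\xi_k=O(1/\nu)$. By (8),
$$Z_{k+1}=e^{i\xi_k}Z_k\big(1+O(1/(r\nu))\big).$$
As $\ell/(r\nu)\to0$ and $\ell^2/\nu\to0$, this proves the phase assertion in (b). It also shows that $\log|Z_k|$ is uniformly Lipschitz in $\varphi_k$ in the bulk.

By (9), $\mu$ converges in the bulk to $\sin\varphi\,d\varphi/(2(1-r_*\cos\varphi))=2\,d\varphi/(\pi\rho^2)$. For an integer $l\ne0$, the sum of $e^{ilt_k}$ over a block of $\lfloor\ell\rfloor$ indices starting at $k_0$ is
$$O\big(|1-e^{il\xi_{k_0}}|^{-1}\big)+o(\ell).$$
Outside arbitrarily small neighbourhoods of finitely many values of $\varphi$, we have $|1-e^{il\xi}|\ge cr$. If $r_*>0$, this holds because $\theta_{r_*}$ is analytic and nonconstant. If $r_*=0$, it holds because $\pi-\xi\sim2r\sin\varphi$. Since $r\ell\to\infty$, Weyl's criterion gives (c).

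Finally, $U^2=|Z|^2\cos^2t$. Fix a compact $\varphi$-interval. By the Arzelà–Ascoli theorem, the functions $|Z|/\max|Z|$ have positive uniform limits along subsequences. Part (c) and (12) then show that $\max|Z|$ is bounded and that every limit of $|Z|$ equals $\rho$. ∎

**Lemma 9 (edges).** *Let $\mathcal E=V^2+|1-X^2|U^2$ and $E_\delta=\{k:\big||X_k|-1\big|\le\delta\}$. Then*
$$\lim_{\delta\to0}\limsup_N\Big(\sup_{E_\delta}\mathcal E+\int_{E_\delta}\sqrt{\mathcal E}\,d\mu\Big)=0,\qquad\sup_{|X|\le2}(|U|+|V|)=o(H).$$

*Proof.* In this proof $C$ is independent of $\delta$. Put
$$Y_k=((k+1)rM)^2\mathcal E(k)=y_k^2+\lambda|\Delta_{k+1}|U(k)^2 .$$
If $\Delta_{k+1}\ge0$, then $Y_k=S_{k+1}$. Otherwise $Y_k\le2y_k^2$ by (11), and $|y_k|$ increases toward the region $|X|\le1$, by the proof of Lemma 7 and symmetry. Hence, for $m\le M/2$ with $\Delta_m\ge0$,
$$Y_k\le2S_m\qquad\text{whenever }\min(k+1,N-k)\le m.\tag{13}$$
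Next, $S_{k+1}-S_k=\lambda(\Delta_{k+1}-\Delta_k)U(k)^2$. Together with (11), this shows that where $\Delta_k>0$ and $k\le M/2$,
$$U(k)^2\le\frac{S_k}{\lambda\Delta_k},\qquad\text{and}\qquad\frac{S_k}{\Delta_k}\ \text{ decreases in }k.\tag{14}$$

Let $m$ be the first index with $X_{m-1}\ge-1+\delta$. Lemma 8(b) gives $S_m\le C\sqrt\delta\,r^2\lambda^2$ for large $N$. By (13), $\mathcal E\le C\sqrt\delta$ on the part of $E_\delta$ near $X=-1$. That part has mass $O(\delta)$ by (9).

If $r_*<1$, the part near $X=1$ has $\Delta_{k+1}\le C\delta r^2\lambda$ and mass $O(\delta)$. So the same argument applies to it, with $C\delta$ in place of $\delta$.

If $r_*=1$, start (14) at $X\approx0$. This gives $S_k\le C\lambda Mk$ for $\nu/2\le k\le M/2$. With (13), we get $\mathcal E(k)\le C\nu/(k+1)$ for all $k\ge\nu/2$. The part of $E_\delta$ near $X=1$ has $k+1\ge\nu/(3\delta)$ for large $N$. There the supremum is $O(\delta)$ and the integral is $O(\sqrt\delta)$. This proves the first assertion.

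It follows, with Lemmas 7 and 8(b) and the formula for $U_1$, that $V$ is bounded on $\{|X|\le2\}$. By (14), $|U|\le C_\delta$ for $m\le k\le M/2$. For $k\le m$ with $\Delta_k\ge0$, (10), (11) and Cauchy–Schwarz give
$$|U(k)+U(k-1)|=\frac{|2\Delta_kU(k-1)+y_{k-1}|}{a_k}\le\frac{4\sqrt{S_k}}\lambda\le Cr .$$
There are $O(\delta r\nu)$ such indices, and $|U|$ is increasing to the left of them. By symmetry, $\max|U|\le C_\delta+C\delta H$. As $\delta$ is arbitrary, $\max|U|=o(H)$. ∎

**Corollary 10.** *Let $\gamma(\zeta)=\sum_{j\ge0}\gamma_j\zeta^j$ be a real polynomial with $\gamma(\pm1)=0$, and let $F_\pm=\sum_j\gamma_jU_{\pm j}$. In the bulk,*
$$F_\pm(k)=\rho(\varphi_k)\operatorname{Re}\big(\gamma(e^{\pm i\varphi_k})e^{it_k}\big)+o(1).$$
*On $\{|X|>1-\delta\}$, the upper limits of the uniform and $L^1(\mu)$ norms of $F_\pm$ tend to $0$ with $\delta$.*

*Proof.* By Lemma 9, the error in Lemma 8(a) is $o(1-rX)$. This is negligible in both norms, by (9). The polynomial $\sum\gamma_jT_j$ is divisible by $1-X^2$, so the main term is $O(\sqrt{\mathcal E})$. Now apply Lemmas 7–9. ∎

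## 4. Wave packets

Let $\Gamma=\{J,\dots,N\}$ with $J\in\{-1,0,1\}$, and let $\Pi$ be the orthogonal projection of $\ell^2(\Gamma)$ onto $\mathcal P_{n-1}$.

**Lemma 11.** *Fix $\chi\in C_c^\infty(\mathbb R)$ and $R>0$. Let $\psi(k)=\chi((k-k_0)/\ell)e^{i\eta k}$, with $k_0$ in the bulk and $|\sin\eta|\le Cr$. Uniformly in $k_0$ and $\eta$:*

(a) *if $\cos\eta\ge\cos\xi_{k_0}+cr^2$, then $\max_\Gamma|\psi-\Pi\psi|=O(H^{-R})$;*

(b) *if $\cos\eta\le\cos\xi_{k_0}-cr^2$, then $\|\Pi\psi\|_2=O(H^{-R}r^{-1/2})$.*

*Proof.* Let $L_\Gamma$ be the operator $L$ for the grid $\Gamma$. Its coefficients are $\tilde a_k=(k-J)(M-k)$. Its spectrum lies below $\lambda$ on $\mathcal P_{n-1}$, and is at least $\lambda$ on the orthogonal complement.

Put $a=a_{k_0+1}\asymp\lambda$ and $\lambda'=2a(1-\cos\eta)$. Since $\lambda=2a(1-\cos\xi_{k_0})$, the spectrum of the component to be estimated is at distance at least $cr^2\lambda/2$ from $\lambda'$.

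Call $F$ an *amplitude* if it is supported within $O(\ell)$ of $k_0$ and $\nabla^jF=O(\ell^{-j})$ for every $j\ge0$. In this range $\nabla\tilde a=O(rM)$ and $\nabla^2\tilde a=-2$. So multiplication by $\tilde a-a$ takes an amplitude to $\ell rM=r^2\lambda H^{-2/3}$ times an amplitude. With all coefficients replaced by $a$, the operator $L_\Gamma-\lambda'$ takes $Fe^{i\eta k}$ to
$$-ae^{i\eta k}\Big[\cos\eta\,\big(F(k+1)-2F(k)+F(k-1)\big)+i\sin\eta\,\big(F(k+1)-F(k-1)\big)\Big].$$
Here $a(\ell^{-2}+r/\ell)=O(r^2\lambda H^{-1/3})$. Iterating,
$$\|(L_\Gamma-\lambda')^j\psi\|_2=O\big((r^2\lambda H^{-1/3})^j\sqrt\ell\,\big).$$
By the spectral theorem, the component in question has norm $O(H^{-R}r^{-1/2})$. This proves (b).

For (a), extend $v=\psi-\Pi\psi$ by zero to $\mathbb Z$. Then
$$\lambda\|v\|_2^2\le(L_\Gamma v,v)\le\tfrac14(M+1)^2\sum|v(k)-v(k-1)|^2 .$$
The parallelogram law gives $\sum|v(k)+v(k-1)|^2\le Cr^2\|v\|_2^2$. Therefore
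$$\max|v|^2\le\sum\big||v(k)|^2-|v(k-1)|^2\big|\le Cr\|v\|_2^2 .\qquad∎$$

**Corollary 12.** *Let $I\subset(0,\pi)$ be a compact interval, let $\beta$ be continuous with support in its interior, and let $l\ne0$ be an integer. Put $v(k)=\beta(\varphi_k)e^{ilt_k}$, extended by zero.*

(a) *If $\cos l\xi_k\ge\cos\xi_k+cr^2$ for $\varphi_k\in I$, then some $f\in\mathcal P_{n-1}$ satisfies $f=v+o(1)$ uniformly on $\{-1,\dots,N\}$.*

(b) *If $r_*>0$ and $\cos l\xi_k\le\cos\xi_k-c$ for $\varphi_k\in I$, then $\langle f,v\rangle\to0$ uniformly in $f\in\mathcal U$.*

*Proof.* Take a smooth partition of unity at scale $\ell$. By Lemma 8(b), $v$ is uniformly within $o(1)$ of a combination of $O(r\nu/\ell)=O(H^{2/3})$ packets with bounded coefficients. Their frequencies are $\eta=l\xi_{k_0}$, so $|\sin\eta|\le|l|\sin\xi_{k_0}\le Cr$. Lemma 11(a) with $J=-1$ gives (a).

For (b), write $f(k)=f(0)+kf_1(k)$ with $f_1\in\mathcal P_{n-1}$. The constant contributes $o(1)$ by Lemma 8(c). For $k\ge1$ we have $|f_1(k)|\le2/k$. So $f_1$ is bounded in $\ell^2\{1,\dots,N\}$, and in $\ell^1$ on the union of the supports of the packets. In the sum $\frac1{2r}\sum f_1(k)\frac k{k+1}v(k)$ we may therefore replace $\frac k{k+1}v(k)$ by the packets. Lemma 11(b) with $J=1$ finishes the proof. ∎

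## 5. A Szegő theorem for the discrete uniform norm

Write $\operatorname{GM}(f)=\exp(\frac1\pi\int_0^\pi\log f)$, $A_*=A\circ\theta_{r_*}$ and $b_*=\sqrt{1-r_*^2}$.

**Proposition 13.**
$$\max_{f\in\mathcal U}\langle f,U\rangle\to D:=\operatorname{GM}(A_*/\rho)=G(r_*)\sqrt{\frac\pi{4(1+b_*)}}.$$

*Proof.* The evaluation of $D$ uses $\operatorname{GM}(\sin\varphi)=\frac12$ and $\operatorname{GM}(1-r_*\cos\varphi)=\frac12(1+b_*)$.

Fix a small $\varepsilon>0$. We choose finitely many disjoint compact intervals $I_s\subset(0,\pi)$ of total length greater than $\pi-\varepsilon$, and real trigonometric polynomials $g_s,w_s$, such that:

* $|g_s|\le1$, and the first harmonic of $g_s$ is $\alpha_s\cos t$, where $\alpha_s\ge A_*-\varepsilon$ on $I_s$;
* the first harmonic of $w_s$ is $2\cos t$, and the mean of $|w_s|$ is at most $A_*+\varepsilon$ on $I_s$;
* for large $N$, every other harmonic of $g_s$ satisfies the hypothesis of Corollary 12(a) on $I_s$, and every other harmonic of $w_s$ satisfies that of Corollary 12(b).

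If $r_*>0$, then $\theta_{r_*}(\varphi)$ is irrational for all but countably many $\varphi$. At such a point $A_*$ is continuous, and Lemma 5 supplies $g,w$ that work on every sufficiently small interval around it. Vitali's covering theorem gives the $I_s$.

If $r_*=0$, then $A_*=4/\pi$. Take one interval, $w=2\cos t$, and for $g$ a Fejér mean of $\operatorname{sgn}\cos t$. This works because $\cos l\xi-\cos\xi\sim2(l^2-1)r^2\sin^2\varphi$ for odd $l\ne\pm1$.

Choose continuous functions $0\le\chi_s\le1$, supported in the interiors of the $I_s$, such that $\chi=\sum\chi_s$ equals $1$ outside a set of measure $2\varepsilon$.

**Lower bound.** Put $\alpha=1-\chi+\sum\chi_s\alpha_s$. Then $\operatorname{GM}(\alpha/\rho)\ge D-O(\varepsilon)$. The function $\Psi=\alpha/(2\rho\sin\varphi)$ is positive and continuous, tends to $\infty$ at both endpoints, and has integrable logarithm.

Truncate $\Psi$ at a large height and approximate its square from below by a positive cosine polynomial. The Fejér–Riesz theorem gives a real polynomial $\gamma^\circ$, with no zeros in the closed disc, such that
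$$|\gamma^\circ(e^{i\varphi})|\le\Psi(\varphi),\qquad\gamma^\circ(0)\ge\operatorname{GM}(\Psi)-\varepsilon .$$
Let $\gamma=(1-\zeta^2)\gamma^\circ$, and write $\gamma(e^{i\varphi})=|\gamma|e^{i\vartheta}$. Then $|\gamma|\rho\le\alpha$ and $\gamma(0)\ge D-O(\varepsilon)$.

With all functions of $\varphi$ evaluated at $\varphi_k$, the sequence
$$\frac{|\gamma|\rho}\alpha\Big[(1-\chi)\cos(t_k+\vartheta)+\sum_s\chi_s\,g_s(t_k+\vartheta)\Big]$$
is bounded by $1$. It equals $|\gamma|\rho\cos(t_k+\vartheta)$ plus finitely many terms covered by Corollary 12(a). Let $f_0$ be a real polynomial approximating the sum of those terms as in that corollary, and put $f=F_++f_0\in\mathcal P_n$.

By Corollary 10, $|f|\le1+o(1)$ in the bulk. The same bound holds on $\{|X|>1-\delta\}$ for small $\delta$, because $F_+$ is small and $f_0=o(1)$ there. By Lemma 7, $f(-1)=\gamma(0)U(-1)+o(1)$. So (5) gives $\langle f,U\rangle\to\gamma(0)\ge D-O(\varepsilon)$.

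**Upper bound.** Now let $\gamma$ be any real polynomial with $\gamma(0)=1$ and $\gamma(\pm1)=0$. By (7), $\langle f,U\rangle=\langle f,F_-\rangle+o(1)$ uniformly in $f\in\mathcal U$. In the bulk, $F_-=|\gamma|\rho\cos(t_k-\vartheta)+o(1)$.

By Corollary 12(b), we may replace $\chi_s\cos(t_k-\vartheta)$ by $\frac12\chi_sw_s(t_k-\vartheta)$ in the pairing. We then use $|f|\le1$, Lemma 8(c) and the last part of Corollary 10. This gives
$$\limsup_N\max_{f\in\mathcal U}\langle f,U\rangle\le\frac1\pi\int_0^\pi\frac{|\gamma|}\rho\Big[2(1-\chi)+\chi\,(A_*+\varepsilon)\Big]d\varphi .$$
The function $|\gamma|/\rho$ is bounded. Letting $\varepsilon\to0$, we obtain the bound $\frac1\pi\int_0^\pi|\gamma|A_*/\rho\,d\varphi$.

Szegő's theorem [9, Ch. IV] states that for an integrable weight $\omega\ge0$ on the circle, the infimum of the mean of $|P|\omega$ over polynomials with $P(0)=1$ is the geometric mean of $\omega$. If $\omega$ is even, real $P$ suffice, by convexity. Apply this to $\omega=|1-e^{2i\varphi}|A_*/\rho$ and $\gamma=(1-\zeta^2)P$. The infimum of our bound is $D$. ∎

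## 6. Proof of Theorem 1

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

### Part (a)

Let $f\in\mathcal U$, and let $x\in(0,x_1]$ be a noninteger. By (4) and (5),
$$\frac{f(x)Q(x)}{WQ(-1)}=\langle f,U\rangle+(x+1)\int\frac{f(k)U(k)}{k-x}\,d\mu .$$
On $\{|X|\le2\}$ we have $k+1\ge4x_1/3$, so $1/|k-x|\le C(1-rX_k)/\nu$. By Cauchy–Schwarz and (9), this part of the integral is $O(1/\nu)$. Lemma 7 controls the rest, with the node nearest to $x$ treated separately. Thus, uniformly in $f$ and $x$,
$$f(x)=W\,\frac{Q(-1)}{Q(x)}\Big[\langle f,U\rangle+(x+1)\Big(o(1)+O\big(e^{-c\sqrt\nu}/\|x\|\big)\Big)\Big].\tag{15}$$

**The first cell.** For $0<x<1$, Lemma 6 gives
$$\Big|\frac{Q(-1)}{Q(x)}\Big|\sim\frac{x\,\nu^{-1-x}}{\Gamma(1-x)}=O(\|x\|/\nu).$$
The maximum of $x\nu^{-x}/\Gamma(1-x)$ is asymptotic to $1/(e\log\nu)$. Proposition 13 yields
$$\max_{[0,1]}K_{n,N}\sim\frac{WD}{e\nu\log\nu}.\tag{16}$$
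By (6), this tends to infinity.

**The range $1<x\le x_1$.** Applying $L$ to $1/(k-x)$ in either variable gives the same result, so $LQ=\lambda Q$. Also
$$a_{x_1}=\frac{\lambda(3+r)}{16(1+r)}\in\Big[\frac\lambda8,\frac{3\lambda}{16}\Big].$$
If $0<x\le x_1-1$ and $|Q(x-1)|\le|Q(x)|$, the difference equation gives
$$|Q(x+1)|\ge\frac{\lambda-a_{x+1}-2a_x}{a_{x+1}}|Q(x)|\ge\frac{7\lambda}{16a_{x+1}}|Q(x)|\ge2|Q(x)|.$$
For $x\in(0,1)$ the hypothesis holds by Lemma 6, and the first factor is at least $c\nu$. Hence $|Q(x+j)|\ge c\nu2^j|Q(x)|$ for $j\ge1$ and $x+j\le x_1$. By (15), $K_{n,N}=O(W/\nu^2)$ on $[1,x_1]$. This is negligible compared with (16).

**The remaining range.** Suppose $|f(x^*)|=B_{n,N}$ for some $f\in\mathcal U$ and $x_1<x^*\le N/2$. Consider the trigonometric polynomial $T(s)=f(N(1-\cos s)/2)$, with $s^*$ corresponding to $x^*$. M. Riesz's lemma gives
$$|T(s)|\ge B_{n,N}\cos n(s-s^*)\qquad\text{for }|s-s^*|\le\pi/(2n).$$
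We have $ds/dx=(x(N-x))^{-1/2}$ and $a_{x_1}\ge\lambda/8$. So the node nearest to $x^*$ has $n|s-s^*|\le\sqrt2+o(1)<\pi/2$. This forces $B_{n,N}=O(1)$, a contradiction.

By the symmetry $x\mapsto N-x$, $B_{n,N}$ is therefore asymptotic to the right side of (16). Formula (6) and Stirling's formula give
$$W^2\sim2r(1+b)\nu\,\frac{(N+n)!\,(N-n)!}{N!^2}\sim2r^2(1+b)\nu\,e^{2Nh(n/N)}.$$
Insert this and the value of $D$ in (16). Since $G$ is continuous, part (a) follows. ∎

### Part (b)

Let $\ell_k$ be the Lagrange polynomials of the grid, and let $x$ be a noninteger. The vectors $(\ell_k(x)P(k))_k$ with $P\in\mathcal P_d$ and $P(x)=1$ represent evaluation at $x$ on $\mathcal P_n$. By a dimension count, there are no others.

Let $k$ be a binomial$(N,\frac12)$ random variable. Put $\tilde x=(2x-N)/\sqrt N$ and $\omega(x)=\prod_{j=0}^N|x-j|/N!$. Duality gives
$$K_{n,N}(x)=2^N\omega(x)\min_{R\in\mathcal P_d}\frac1{|R(\tilde x)|}\,\mathbb E\frac{|R(\tilde k)|}{|k-x|}.$$
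By the central limit theorem and the binomial tail bound,
$$\mathbb E\frac{|R(\tilde k)|}{|k-x|}=\frac{\mathbb E|R(Z)|+o(1)}{N/2-x}+O\big(e^{-cN}/\|x\|\big),$$
uniformly for $0<x\le N/4$ and $R$ in bounded sets.

On $(0,1)$ we have $\omega(x)\sim xN^{-x}/\Gamma(1-x)$. On $[1,N/4]$ we have $\omega(x)=O(\|x\|/N)$, since $\omega(x+1)/\omega(x)=(x+1)/(N-x)$. Choosing the monic $R$ that attains $\kappa_d$ gives the required upper bound on $[0,N/4]$.

For the lower bound take $x=1/\log N$, and normalize the minimizing $R$ to have coefficient norm $1$. Along a subsequence it tends to some $R_*\ne0$. Let $c_*$ be the coefficient of degree $d$ in $R_*$. Then $|R(\tilde x)|=(|c_*|+o(1))N^{d/2}$, while $\mathbb E|R_*(Z)|$ is positive and at least $|c_*|\kappa_d$. This gives the matching lower bound. Riesz's lemma excludes a maximum in $(N/4,N/2]$, as before. ∎

## 7. Proof of Theorem 3

Here $H\asymp N$, the point $k_N$ is in the bulk, and $\xi_{k_N}\to\pi\theta$. Use $\Gamma=\{0,\dots,N\}$ in Section 4.

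Let $s$ be a fixed rapidly decreasing sequence, and put $s_N(k)=s(k-k_N)$. Multiplying $s_N$ by $\chi((k-k_N)/\ell)$, with $\chi=1$ near $0$, changes it by $o(1)$ in $\ell^2$. By Fourier inversion, the product is an integral of packets over the spectrum of $s$. Lemma 11 therefore gives:

1. if the spectrum of $s$ lies in $(-\pi\theta,\pi\theta)$, then $\max_\Gamma|s_N-\Pi s_N|\to0$;
2. if it avoids $[-\pi\theta,\pi\theta]$, then $\|\Pi s_N\|_2\to0$.

The cases $x=0,1$ are trivial, so fix $x\in(0,1)$. Let $\theta<\theta'<1$, and let $c$ be the sequence of Lemma 4 for $\theta'$. Put $\delta=\pi(\theta'-\theta)/2$. Take a real Schwartz function $\psi$ with spectrum in $(-\delta,\delta)$ and $|\psi|\le\psi(0)=1$.

The sequence $c_k'=c_k\psi(k-x)$ decreases rapidly and satisfies $\|c'\|_1\le C_{\theta'}(x)$. It represents evaluation at $x$ on bounded functions of type at most $\pi\theta+\delta$. In particular,
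$$\sum_kc_k'e^{i\eta(k-x)}=1\qquad(|\eta|\le\pi\theta+\delta).$$
Differentiating in $\eta$ shows that $s(k)=(k-x)c_k'$ satisfies the hypothesis of statement 2.

Put $x_N=k_N+x$. For $f\in\mathcal U$, the polynomial $(f(k)-f(x_N))/(k-x_N)$ lies in $\mathcal P_{n-1}$ and has $\ell^2(\Gamma)$ norm $O(1+|f(x_N)|)$. Pairing it with $s_N$ and using $\sum c'_k=1$, we get, uniformly in $f$,
$$f(x_N)=\sum_{k\in\Gamma}c'_{k-k_N}f(k)+o(1).\tag{17}$$
Thus $\limsup K_{n,N}(x_N)\le C_{\theta'}(x)$. By Lemma 4, this tends to $C_\theta(x)$ as $\theta'\downarrow\theta$.

Conversely, let $F\in\mathcal S_\theta$ with $|F|\le1$ on $\mathbb Z$. By statement 1, the polynomial $f=\Pi F(\cdot-k_N)$ is uniformly within $o(1)$ of $F(\cdot-k_N)$ on the grid. By (17), $f(x_N)\to\sum c_k'F(k)=F(x)$. Lemma 4 now gives $\liminf K_{n,N}(x_N)\ge C_\theta(x)$. ∎
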